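\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\title{A Simpler EPTAS for Vector Scheduling with Time Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the problem of assigning jobs with fixed time intervals to $r$
unrelated machines with $d$ resources each, so that the highest load is as
small as possible. Hwang recently gave an efficient polynomial-time
approximation scheme for this problem. We give a short, self-contained proof
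of that theorem. After the intervals are slightly shortened, the highest load
is computed by a shallow formula of sums and maxima in which every job occurs
once. In low-precision arithmetic each gate of the formula has few possible
values, and the algorithm lists them all. Jobs are neither merged into blocks
nor sorted into types. The proof also lowers the parameter dependence of a
$(1+\varepsilon)$-approximation from $2^{(rd/\varepsilon)^{O(rd)}}$ to
$2^{(2rd/\varepsilon)^{O(1)}}$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In vector scheduling with time intervals, a job occupies several resources of
one machine from a given arrival time to a given departure time. The scheduler
picks the machine from a set of eligible ones, and the amounts occupied may
vary with this choice. The cost of a schedule is its \emph{peak}, the highest
load that a resource of a machine ever carries.

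For one resource and a fixed number of machines, polynomial-time approximation
schemes are due to Azar, Regev, Sgall, and Woeginger~\cite{ARSW} for identical
machines and to Armon, Azar, Epstein, and Regev~\cite{AAER} for unrelated
ones. Hwang~\cite[Theorem~1.1]{Hwang} obtained an efficient scheme (EPTAS) for
$r$ unrelated machines and $d$ resources. On inputs of $N$ bits it runs in time
$f(r,d,1/\varepsilon)N^{O(1)}$, with $f=2^{(rd/\varepsilon)^{O(rd)}}$. We
reprove this theorem by a simpler argument, which also yields a smaller $f$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a rational $0<\varepsilon\le1$
and an instance with $r\ge1$ unrelated machines, $d\ge1$ resources,
nonnegative rational demands, and nonempty eligibility sets, and returns a
$(1+\varepsilon)$-approximate assignment after
\[
 2^{O((rd)^3\varepsilon^{-2}\log^2(2rd/\varepsilon))}\,N^{O(1)}
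\]
bit operations. Both hidden constants are absolute.
\end{theorem}

On identical machines with $r$ and $d$ fixed, the dependence on the accuracy
drops to $2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}$
(Theorem~\ref{thm:identical}). This is close to optimal: the Exponential Time
Hypothesis excludes time $2^{o(1/\varepsilon)}N^{O(1)}$ for $r=2$ and
$d=1$~\cite[Proposition~C.1]{Hwang}.

\paragraph*{Approach.}
Section~\ref{sec:tree} cuts the time line recursively into regions and
shortens the jobs. Afterwards each region consists of a few pieces, and the
load of the jobs that reach into it from outside is constant on each piece.
So all that matters about the jobs inside a region is their maximum load on
each piece. Section~\ref{sec:dp} computes these maxima bottom-up, keeps only
the leading digits of every sum, and lists all possible outcomes.
Section~\ref{sec:analysis} shows that the lists are short and that the peak of
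\emph{every} assignment is preserved up to a small additive error.
Section~\ref{sec:general} makes this error relative by forbidding the machines
on which a job is very expensive.

\paragraph*{Related work.}
The closest work is Hwang's~\cite{Hwang}. From it we take the tree of job
groups with middle and median cuts, the idea of altering the intervals
independently of the assignment, and the division of a group's error into a
relative and an additive part. Hwang credits the median cut and the use of
step functions with few steps to Grandoni, M\"omke, and Wiese~\cite{GMW}. The
removal of expensive machines is the first step
of~\cite[Lemma~7.1]{Hwang}, which builds on~\cite{AAER}. Listing rounded load
vectors goes back to Horowitz and Sahni~\cite{HS}. Rounding with relative
error in a balanced addition tree, so that only polylogarithmically many
values occur, was used by Lampis~\cite{Lampis} for graphs of bounded
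treewidth.

Our contribution is the bottom-up formula for the maxima, which makes this
rounding applicable. The states in~\cite{Hwang} record the machines of
individual jobs that reach into a region. Those jobs must therefore be merged
into few blocks, in such a way that every assignment can be imitated by one
that respects the blocks. This takes partition lemmas for one and two orders,
weight classes, and a merging lemma~\cite[Sections~3--4, Appendix~A]{Hwang}.
Since merging works for scalars, it also takes a rounding of the demand
vectors into types~\cite[Section~7]{Hwang}. None of these steps is needed
here, nor is a search for the target value. Our proofs use no outside result.

\section{The model}\label{sec:model}
Job $i\in[n]$, where $n\ge1$, is active on a nonempty interval
$I_i=[a_i,b_i)$. It may run on any machine $j$ in a nonempty set
$E_i\subseteq[r]$, and there it has demand $p_{ij}\in\mathbb Q_{\ge0}^d$. Put
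$m=rd$, the number of machine--resource pairs. Let
$v_{ij}\in\mathbb Q_{\ge0}^m$ equal $p_{ij}$ in the $d$ coordinates of machine
$j$ and zero in the others. An \emph{assignment} $x\in\prod_iE_i$ has load
\[
 L_x(t)=\sum_{i:\,t\in I_i}v_{i,x_i}.
\]
We write $\|\cdot\|$ for the largest entry of a vector, or of all values of a
vector function. The peak of $x$ is thus $\|L_x\|$, and
$\OPT=\min_x\|L_x\|$. Adding up the $m$ entries of $L_x(t)$ shows that
\begin{equation}\label{eq:volume}
 \sum_{i:\,t\in I_i}\|v_{i,x_i}\|\le m\|L_x\|\qquad\text{for all }x\text{ and }t.
\end{equation}

Loads rise only at arrivals, so other times can be ignored. List the $n$
arrival times in nondecreasing order, each of them twice, and call the
positions $1,\ldots,2n$ of this list \emph{slots}. From now on $t$ is a slot,
and $I_i$ is the set of slots at which job $i$ is active. It is a range of at
least two consecutive slots.

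\paragraph*{Additive error.}
Define the \emph{weight} of a job and the largest active weight by
\[
 w_i=\max_{j\in E_i}\|v_{ij}\|,\qquad W=\max_t\sum_{i:\,t\in I_i}w_i.
\]

\begin{proposition}\label{prop:additive}
For every integer $q\ge2$, an assignment of peak at most $\OPT+4W/q$ can be
found deterministically in $2^{O(mq\log^2(mq))}N^{O(1)}$ bit operations.
\end{proposition}

Sections~\ref{sec:tree}--\ref{sec:analysis} prove this proposition. If $W=0$,
every assignment is optimal. Otherwise we scale the demands so that $W=1$; in
particular, every peak is then at most $1$. We use the parameters
\[
 \delta=1/q,\qquad D=2\ceil{\log_2(2n)},\qquad
 Q=\floor{\log_{1+\delta}(1+D)}=O(q\log D).
\]

\section{Shortened intervals}\label{sec:tree}
We build a binary tree whose nodes, called \emph{regions}, are ranges of
slots. A \emph{gap} of a region is the boundary between two consecutive slots
of it. Some gaps of a region are \emph{marked}, and they divide it into
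\emph{pieces}. The root has depth $0$, contains all slots, and has no marks. A
region with one slot is a leaf. Any other region $P$ is processed as follows.
\begin{enumerate}
\item If $P$ has odd depth and at least one mark, cut it at a median mark.
Otherwise cut it into two ranges whose sizes differ by at most one. The two
sides are the children of $P$.
\item Let the \emph{group} $G_P$ consist of the jobs $i$ such that $I_i$ lies
in $P$ and meets both children. Put
\[
 W_P(t)=\sum_{i\in G_P:\,t\in I_i}w_i,\qquad
 \ell_P(t)=\floor{\log_{1+\delta}\bigl(1+D\,W_P(t)\bigr)}\in\{0,\ldots,Q\}.
\]
\item Mark a gap of a child if it is marked in $P$, or if $\ell_P$ takes
different values at the two slots next to it.
\end{enumerate}
The tree has $2n$ leaves. No interval fits into a leaf, so every job belongs
to exactly one group. The pieces of the two children of $P$ are called the
\emph{subpieces} of $P$. Marks are inherited, so each piece of $P$ is a union
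of subpieces. The \emph{core} $I_i'$ of a job $i\in G_P$ is the union of the
subpieces of $P$ that are contained in $I_i$; it may be empty.

\begin{lemma}[Size of the tree]\label{lem:tree}
The tree has depth at most $D$, and every region has at most $4Q$ marks.
\end{lemma}
\begin{proof}
Regions of even depth are halved, so a region of depth $2k$ has at most
$\lceil 2n/2^k\rceil$ slots. This bounds the depth. All jobs of $G_P$ cross
the cut of $P$. Hence $W_P$ and $\ell_P$ are monotone on each child, and a
child gets at most $Q$ new marks. If $P$ has odd depth, a child inherits at
most half of its marks. By induction, there are at most $3Q$ marks at even
depth and at most $4Q$ at odd depth.
\end{proof}

\begin{lemma}[Lost weight]\label{lem:lost}
For every slot $t$, the jobs with $t\in I_i\setminus I_i'$ have total weight
at most $2\delta$.
\end{lemma}
\begin{proof}
Each such job belongs to the group of a non-leaf region that contains $t$. Fix
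such a region $P$, let $\pi$ be its subpiece containing $t$, and let $t'$ be
the slot of $\pi$ farthest from the cut of $P$. A job of $G_P$ that is active
at $t'$ also crosses the cut. So it is active on all of $\pi$, and its core
contains $t$. Thus $W_P(t')\le W_P(t)$, and $G_P$ contributes at most
$W_P(t)-W_P(t')$ to the total. There is no mark inside $\pi$, so
$\ell_P(t)=\ell_P(t')$. This gives
$1+DW_P(t)\le(1+\delta)(1+DW_P(t'))$, and therefore
\[
 W_P(t)-W_P(t')\le\delta\bigl(1/D+W_P(t')\bigr)\le\delta\bigl(1/D+W_P(t)\bigr).
\]
Sum over the at most $D$ non-leaf regions that contain $t$, and use
$\sum_PW_P(t)\le W=1$.
\end{proof}

\section{A dynamic program on the tree}\label{sec:dp}
\subsection{A formula for the peak}
A \emph{profile} is a function from the slots to $\mathbb Z_{\ge0}^m$. Put
$U=nq$. Let $u_{ij}$ be the profile that equals $\floor{Uv_{ij}}$, rounded
entrywise, on the core $I_i'$ and is zero elsewhere. For an assignment $x$,
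write $\widetilde L_x=\sum_iu_{i,x_i}$.

For a region $P$ and a profile $g$ that vanishes outside $P$, obtain $M_P(g)$
by replacing each coordinate of $g$, on each piece of $P$, by its maximum over
that piece. Given $x$, put $\sigma_P=0$ if $P$ is a leaf, and
\begin{equation}\label{eq:formula}
 \sigma_P=M_P\Bigl(\sigma_C+\sigma_{C'}+\sum_{i\in G_P}u_{i,x_i}\Bigr)
\end{equation}
if $P$ has children $C$ and $C'$.

\begin{lemma}[Exact evaluation]\label{lem:formula}
Every assignment $x$ satisfies
$\|\sigma_{\mathrm{root}}\|=\|\widetilde L_x\|$.
\end{lemma}
\begin{proof}
Let $g_P=\sum_{i:\,I_i\subseteq P}u_{i,x_i}$. We show $\sigma_P=M_P(g_P)$ by
induction; at the root this implies the lemma. At a leaf both sides are zero.
Otherwise $g_P=g_C+g_{C'}+h$, where $h=\sum_{i\in G_P}u_{i,x_i}$. Consider a
subpiece $\pi$ of $P$, say a piece of $C$. On $\pi$, the profiles $g_{C'}$ and
$\sigma_{C'}$ vanish, $h$ is constant by the definition of cores, and
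$\sigma_C$ is the coordinatewise maximum of $g_C$. So on $\pi$ the sum
$\sigma_C+\sigma_{C'}+h$ equals the coordinatewise maximum of $g_P$ over
$\pi$. Each piece of $P$ is a union of subpieces, and the claim follows.
\end{proof}

\subsection{Truncated sums}
Unfold~\eqref{eq:formula} into a formula for $\sigma_{\mathrm{root}}$, that
is, a tree whose gates are binary additions and the maps $M_P$. Its inputs are
zero profiles and the profiles $u_{i,x_i}$, one for each job. There are $O(n)$
gates. The sum in~\eqref{eq:formula} has at most $n+2\le2^D$ terms, and we
arrange it as a balanced tree of depth at most $D$. By Lemma~\ref{lem:tree}, a
path from an input to the output then contains at most $D^2$ additions.

Let $\beta=1+\lceil\log_2(qD^2)\rceil$. To \emph{truncate} a nonnegative
integer, keep its $\beta$ leading binary digits and set any others to zero.
This lowers it by at most a fraction $2^{1-\beta}\le\delta/D^2$. The
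\emph{truncated formula} truncates all entries after every addition. Let
$F(x)$ be the largest entry of its output on the assignment $x$, divided by
$U$.

\subsection{The tables}\label{sec:tables}
The algorithm minimizes $F$ exactly. For every node of the truncated formula,
it builds a table of all profiles that the node can output. With each profile
it stores one \emph{witness}, an assignment of the jobs below the node that
produces this profile.
\begin{itemize}
\item The input of job $i$ has the table $\{u_{ij}:j\in E_i\}$, and a zero
input has the table $\{0\}$.
\item At a gate $M_P$, apply $M_P$ to each profile in the table of its
argument, and keep the witness.
\item At an addition, form the truncated sum of each pair of profiles from the
tables of its two arguments, and unite the two witnesses.
\end{itemize}
Repeated profiles are discarded. The two arguments of an addition depend on
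disjoint sets of jobs, so any two of their witnesses are compatible. By
induction, every table therefore holds exactly the possible outputs of its
node. In the last table, choose a profile whose largest entry is smallest, and
return its witness. This assignment minimizes $F$.

\section{Approximation and running time}\label{sec:analysis}
\subsection{The error bound}
\begin{lemma}[Total error]\label{lem:error}
Every assignment $x$ satisfies $\|L_x\|-4\delta\le F(x)\le\|L_x\|$.
\end{lemma}
\begin{proof}
Compare an entry of $L_x(t)$ with the same entry of $\widetilde L_x(t)/U$.
Passing to cores lowers it by at most $2\delta$, by Lemma~\ref{lem:lost}.
Rounding the demands lowers it by at most $n/U=\delta$. Hence
\begin{equation}\label{eq:rounded}
 \|L_x\|-3\delta\le\|\widetilde L_x\|/U\le\|L_x\|\le1.
\end{equation}
Addition and the maps $M_P$ are monotone and commute with multiplication by a
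positive scalar. So, by induction, if every path from an input to a gate
contains at most $k$ additions, the truncated output of the gate lies
entrywise between $(1-\delta/D^2)^k$ times its exact output and the exact
output itself. Since $(1-\delta/D^2)^{D^2}\ge1-\delta$,
Lemma~\ref{lem:formula} gives
\[
 (1-\delta)\|\widetilde L_x\|/U\le F(x)\le\|\widetilde L_x\|/U.
\]
Together with~\eqref{eq:rounded}, this proves the lemma.
\end{proof}

\subsection{Counting profiles}
\begin{lemma}[Table size]\label{lem:size}
Every table has at most $2^{O(mq\log^2(mq))}n^{O(1)}$ profiles.
\end{lemma}
\begin{proof}
An input has at most $r\le m$ profiles. Consider a gate that comes
from~\eqref{eq:formula} for the region $P$. Its output vanishes outside $P$
and is constant on each subpiece of $P$: this holds for the terms of the sum,
and addition, truncation, and $M_P$ preserve it. By Lemma~\ref{lem:tree}, the
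output is thus determined by at most $m(8Q+2)$ integers.

These integers are at most $U$. Indeed, truncated outputs are at most the
exact ones, and in the exact formula no gate lowers the largest entry, which
ends at $\|\widetilde L_x\|\le U$. Each of them is also the result of a
truncation, so it equals $z2^k$ for integers $0\le z<2^\beta$ and
$0\le k\le\log_2U$. This leaves at most $2^\beta(1+\log_2U)=(qD)^{O(1)}$
values for each. With $A=mq$, the size of the table is therefore at most
\[
 (qD)^{O(mQ)}\le2^{O(A\log^2(qD))}.
\]
If $D\le A^2$, the exponent is $O(A\log^2A)$. Otherwise $q\le A<\sqrt D$, and
the exponent is $O(\sqrt D\log^2D)=O(D)=O(\log(2n))$, with absolute constants.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
Let $x$ be the assignment returned in Section~\ref{sec:tables}, and let $x^*$
be optimal. By Lemma~\ref{lem:error},
\[
 \|L_x\|\le F(x)+4\delta\le F(x^*)+4\delta\le\OPT+4\delta.
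\]
Undoing the scaling turns $4\delta$ into $4W/q$.

The scaled demands and the values $W_P(t)$ are rationals with $N^{O(1)}$ bits,
and $\ell_P(t)$ is found by exact comparisons with the first $Q$ powers of
$1+1/q$. So the tree and the formula are built in $(mqN)^{O(1)}$ bit
operations. A profile in a table is a list of $2nm$ integers between $0$ and
$nq$. If $S$ bounds the table sizes, each of the $O(n)$ gates forms at most
$S^2$ profiles and removes repetitions by sorting. The total cost is
$(SmqN)^{O(1)}$, and Lemma~\ref{lem:size} completes the proof.
\end{proof}

\subsection{Identical machines}
When demands do not depend on the machine, the additive bound is already a
relative one. For $d=1$, the next statement
sharpens~\cite[Theorem~6.2]{Hwang}.

\begin{theorem}\label{thm:identical}
Suppose that each job has the same demand vector on all its eligible machines.
For rational $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximation can be
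found deterministically in
$2^{O((rd)^2\varepsilon^{-1}\log^2(2rd/\varepsilon))}N^{O(1)}$ bit operations.
\end{theorem}
\begin{proof}
Here $w_i=\|v_{i,x_i}\|$ for every assignment $x$, so~\eqref{eq:volume} gives
$W\le m\OPT$. Apply Proposition~\ref{prop:additive} with
$q=\ceil{4m/\varepsilon}$.
\end{proof}

\section{Unrelated machines}\label{sec:general}
In general, one very expensive machine can make $w_i$ much larger than $\OPT$.
We delete such choices first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 s=2m/\varepsilon,\qquad c_i=\min_{j\in E_i}\|v_{ij}\|,\qquad
 E_i'=\{j\in E_i:\|v_{ij}\|\le sc_i\}.
\]
The set $E_i'$ contains every machine that attains $c_i$. Let $\OPT'$ and $W'$
be the optimum and the largest active weight of the instance with eligibility
sets $E_i'$, and let $x$ be optimal for the original instance.

The new weight of job $i$ is at most $sc_i\le s\|v_{i,x_i}\|$.
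By~\eqref{eq:volume},
\[
 W'\le sm\OPT=(2m^2/\varepsilon)\OPT.
\]
Next, reassign each job with $x_i\notin E_i'$ to a machine that attains $c_i$.
While it is active, such a job raises each entry of the load by at most
$c_i<\|v_{i,x_i}\|/s$. Again by~\eqref{eq:volume},
\[
 \OPT'\le\OPT+(m/s)\OPT=(1+\varepsilon/2)\OPT.
\]
Apply Proposition~\ref{prop:additive} to the new instance with
$q=\lceil16m^2/\varepsilon^2\rceil$. The result is an assignment of the
original instance with peak at most $\OPT'+4W'/q\le(1+\varepsilon)\OPT$. Since
$mq=O((rd)^3/\varepsilon^2)$, the running time is as claimed.
\end{proof}

\paragraph*{Further directions.}
For fixed $r$ and $d$, the exponent is nearly linear in $1/\varepsilon$ in
Theorem~\ref{thm:identical} and nearly quadratic in Theorem~\ref{thm:main}.
The difference comes only from the factor $s$ in the bound on $W'$. We leave
open whether a nearly linear exponent is possible on unrelated machines.

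\begin{thebibliography}{9}
\bibitem{AAER}
A.~Armon, Y.~Azar, L.~Epstein, and O.~Regev.
Temporary tasks assignment resolved.
\emph{Algorithmica}, 36(3):295--314, 2003.

\bibitem{ARSW}
Y.~Azar, O.~Regev, J.~Sgall, and G.~J. Woeginger.
Off-line temporary tasks assignment.
\emph{Theoretical Computer Science}, 287(2):419--428, 2002.

\bibitem{GMW}
F.~Grandoni, T.~M\"omke, and A.~Wiese.
Faster $(1+\varepsilon)$-approximation for unsplittable flow on a path via
resource augmentation and back.
In \emph{ESA 2021}, volume 204 of \emph{LIPIcs}, pages 49:1--49:15, 2021.

\bibitem{HS}
E.~Horowitz and S.~Sahni.
Exact and approximate algorithms for scheduling nonidentical processors.
\emph{Journal of the ACM}, 23(2):317--327, 1976.

\bibitem{Hwang}
J.~Hwang.
An EPTAS for vector scheduling with time intervals.
arXiv:2609.33493, 2026.

\bibitem{Lampis}
M.~Lampis.
Parameterized approximation schemes using graph widths.
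In \emph{ICALP 2014}. arXiv:1311.2466.
\end{thebibliography}
\end{document}
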